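\documentclass[a4paper]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{result}{Result}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\chiv}{\chi_{v}}
\newcommand{\chisv}{\chi_{sv}}
\newcommand{\chis}{\chi_{*}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sk}{\mathrm{sk}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{Tr}
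\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}

\title{Skeletons and Vector Colorings of Categorical Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector $t$-coloring places the vertices of a graph on a sphere of radius $\sqrt{t-1}$ so that adjacent vertices have inner product at most $-1$. The skeleton of the graph consists of the edges on which equality holds in every optimal vector coloring. Godsil, Roberson, Rooney, \v{S}\'amal, and Varvitsiotis characterized when all optimal vector colorings of a categorical product $G\times H$ come from its factors. Their criterion involves the product itself, and they asked for one that involves only the factors. We give such a criterion. For factors with equal vector chromatic numbers, it is that both skeletons are connected. When $G$ has the smaller number, it is that $H$ is connected and the skeleton of $G$ has no isolated vertex. More generally, we determine the skeleton and the vector coloring rank of every product. This proves the vector analogs of two statements of Duffus, Sands, and Woodrow on uniquely colorable graphs. Our structure theorems also hold, with a suitable notion of skeleton, for strict vector colorings, that is, for the Lov\'asz theta function. The proofs do not assume strict complementarity, which we show fails for a uniquely vector colorable graph on eleven vertices.
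\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite simple graph and let $t\ge 1$. A family $\p=(p_i)_{i\in V(G)}$ of real vectors is a \emph{vector $t$-coloring} of $G$ if
\[p_i^Tp_i=t-1\ \text{ for every vertex } i,\qquad p_i^Tp_j\le -1\ \text{ for every edge } ij.\]
An edge is \emph{tight} in $\p$ if its inequality holds with equality, and \emph{slack} otherwise. If all edges are tight, then $\p$ is \emph{strict}. The least $t$ for which a vector $t$-coloring exists is the \emph{vector chromatic number} $\chiv(G)$, and the vector colorings attaining it are \emph{optimal}. Strict vector colorings define $\chisv(G)$ in the same way. These notions are due to Karger, Motwani, and Sudan~\cite{KMS}. The two parameters are Schrijver's $\vartheta'$~\cite{schrijver} and Lov\'asz's $\vartheta$~\cite{Lovasz} of the complement of $G$. Both are at least $2$ when $G$ is \emph{nonempty}, meaning that it has an edge.

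We regard two vector colorings as the same if they have the same Gram matrix. The graph $G$ is \emph{uniquely vector colorable} if it has only one optimal Gram matrix. The \emph{vector coloring rank} $\rk(G)$ is the largest rank of an optimal Gram matrix. The \emph{skeleton} $G^{\sk}$ is the spanning subgraph formed by the edges that are slack in no optimal vector coloring.

Minimizing $t$ over Gram matrices is a semidefinite program. Its dual maximizes the sum of the entries of a nonnegative positive semidefinite matrix $Z$ of trace one that vanishes on pairs of distinct nonadjacent vertices. Optimal primal and dual solutions satisfy $MZ=0$. An optimal $Z$ therefore has corank at least $\rk(G)$, and it is \emph{strictly complementary} if equality holds.

The \emph{categorical product} $G\times H$ is the graph on $V(G)\times V(H)$ in which $(i,\ell)\sim(j,k)$ exactly when $i\sim j$ and $\ell\sim k$. A vector coloring $\p$ of $G$ \emph{induces} the vector coloring $(i,\ell)\mapsto p_i$ of the product, and similarly for $H$. Godsil, Roberson, Rooney, \v{S}\'amal, and Varvitsiotis~\cite{GRRSV} proved that
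\begin{equation}\label{eq:hed}
\chiv(G\times H)=\min\{\chiv(G),\chiv(H)\}.
\end{equation}
The same identity for $\chisv$ had been obtained in~\cite{GRSS}. Thus a factor attaining the minimum induces optimal vector colorings. If both factors attain it, one can also take \emph{convex combinations} of induced vector colorings. These have Gram matrices $\alpha(M\otimes J)+(1-\alpha)(J\otimes N)$, where $0\le\alpha\le1$, the matrices $M$ and $N$ are optimal for $G$ and $H$, and $J$ is the all-ones matrix.

It is shown in~\cite{GRRSV} that the product has no other optimal vector colorings if and only if
\begin{equation}\label{eq:old}
\rk(G\times H)=\begin{cases}\rk(G)&\text{when }\chiv(G)<\chiv(H),\\ \rk(G)+\rk(H)&\text{when }\chiv(G)=\chiv(H).\end{cases}
\end{equation}
This criterion requires knowledge of $\rk(G\times H)$, which is computed there only under strict complementarity assumptions. Two questions remain, the first of which is raised in~\cite[Section~5]{GRRSV}.
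\begin{enumerate}
\item Can \eqref{eq:old} be replaced by a condition on each factor separately?
\item What are the optimal vector colorings of $G\times H$ when \eqref{eq:old} fails?
\end{enumerate}

\subsection{Summary of results}

Our first two results answer the first question.

\begin{result}\label{res:B}
Let $G$ and $H$ be nonempty graphs with $\chiv(G)<\chiv(H)$. All optimal vector colorings of $G\times H$ are induced by $G$ if and only if $H$ is connected and $G^{\sk}$ has no isolated vertex.
\end{result}

\begin{result}\label{res:A}
Let $G$ and $H$ be nonempty graphs with $\chiv(G)=\chiv(H)$. All optimal vector colorings of $G\times H$ are convex combinations of vector colorings induced by the factors if and only if $G^{\sk}$ and $H^{\sk}$ are connected.
\end{result}

The necessity of these conditions was proved in~\cite{GRRSV}, and their sufficiency was left open (see Theorems~4.6 and~4.15 there; we follow the numbering of the arXiv version).

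To answer the second question, define the \emph{$t$-skeleton} $H^{[t]}$ by deleting from $H$ each edge that is slack in some vector $t$-coloring of its connected component. Components with no vector $t$-coloring are left intact, and $H^{[t]}=H^{\sk}$ when $t=\chiv(H)$. We call a component \emph{nontrivial} if it has an edge.

\begin{result}\label{res:general}
Let $G$ and $H$ be nonempty graphs with $t=\chiv(G)\le\chiv(H)$. Then
\[(G\times H)^{\sk}=G^{[t]}\times H^{[t]}.\]
Let $X$ and $Y$ be nontrivial components of $G^{[t]}$ and $H^{[t]}$. On $X\times Y$, every optimal vector coloring of $G\times H$ is induced by $X$ if $\chiv(Y)>t$, and is a convex combination of vector $t$-colorings induced by $X$ and $Y$ otherwise.
\end{result}

The first assertion is an edge-by-edge refinement of~\eqref{eq:hed}: an edge of the product can be made slack only if one of its projections can. Result~\ref{res:general} also gives an exact formula for $\rk(G\times H)$ in terms of the factors, stated in Theorem~\ref{thm:general}.

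The sufficient conditions in~\cite{GRRSV} depend on the Perron--Frobenius Theorem, and their analogs for strict vector colorings were left open. Our method covers this case, once the skeleton is defined through linear dependencies instead of slack edges (Definition~\ref{def:skeleton}).

\begin{result}\label{res:strict}
Results~\ref{res:B}--\ref{res:general} and the rank formula also hold for strict vector colorings.
\end{result}

\subsection{Applications}

Pak and Vilenchik~\cite{Pak} proved that $K_m\times H$ is uniquely vector colorable for regular graphs $H$ satisfying an eigenvalue bound. This was generalized in~\cite{GRRSV}. There, the conclusion of Result~\ref{res:B} is obtained when $H$ is connected and $G$ has a strictly complementary dual solution with positive diagonal. The conclusion of Result~\ref{res:A} is obtained when both factors have strictly complementary dual solutions whose supports are connected spanning subgraphs. The same paper asks whether any graph fails to have a strictly complementary dual solution. The answer shows that those hypotheses are strictly stronger than ours.

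\begin{result}\label{res:example}
There is a connected, uniquely vector colorable graph on eleven vertices which equals its skeleton and has no strictly complementary dual solution.
\end{result}

Comparable failures are known for the MaxCut relaxation~\cite{CST} and for positive semidefinite matrix completion~\cite{LV}. As a further application, Corollary~\ref{cor:many} treats products with any number of factors.

\subsection{Motivations from graph coloring}

Duffus, Sands, and Woodrow~\cite{duffus} formulated two statements about products of uniquely $n$-colorable graphs, each of which implies a case of Hedetniemi's Conjecture. By Shitov's counterexamples~\cite{shitov}, neither statement holds for all $n$. Their vector analogs, called $(A')$ and $(B')$, were posed as open problems in~\cite{GRRSV}. Both are true.

\begin{result}\label{res:unique}
Let $G$ be a uniquely vector colorable graph.
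\begin{itemize}
\item[$(A')$] If $H$ is uniquely vector colorable and $\chiv(H)=\chiv(G)$, then the optimal vector colorings of $G\times H$ are the convex combinations of the two induced ones.
\item[$(B')$] If $H$ is connected and $\chiv(H)>\chiv(G)$, then $G\times H$ is uniquely vector colorable.
\end{itemize}
\end{result}

For strict vector colorings both statements are false, as Example~\ref{ex:strict} shows.

\subsection{Outline}

Section~\ref{sec:skeletons} develops skeletons for both kinds of vector colorings. Section~\ref{sec:layers} provides our replacement for a strictly complementary dual solution. We show that a connected skeleton is obtained from smaller ones by adding a \emph{layer}, which carries a matrix with some of the properties of a dual solution. A layer is a step of facial reduction in the sense of Borwein and Wolkowicz~\cite{BW}, and is related to the iterated stresses of Connelly and Gortler~\cite{CG}. In Section~\ref{sec:products} we prove our results by induction on both factors. The main step is Theorem~\ref{thm:equal}. There the product of two layers need not be positive semidefinite, but its negative contribution turns out to be controlled by the edge constraints. Section~\ref{sec:discuss} contains some concluding remarks.

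\subsection{Preliminaries and basic notation}\label{subsec:prelims}

From now on we fix $t\ge2$ and put $\tau=1/(t-1)$. We work in either of two settings.
\begin{itemize}
\item[(V)] A \emph{coloring} is a vector $t$-coloring, and $\chis=\chiv$.
\item[(S)] A \emph{coloring} is a strict vector $t$-coloring, and $\chis=\chisv$.
\end{itemize}
Statements and proofs apply to both settings unless we say otherwise. We also call the Gram matrix of a coloring a coloring. A graph is \emph{colorable} if it has a coloring. Since a nonnegative multiple of $I$ may be added to a Gram matrix, this is equivalent to $\chis(G)\le t$.

Vectors and matrices indexed by a subset of $V(G)$ are extended by zeros when necessary. We write $\one$ for the all-ones vector, $\one_S$ for the indicator vector of $S$, and $e_i=\one_{\{i\}}$. The symbols $G[S]$ and $M[S]$ denote an induced subgraph and a principal submatrix. The entrywise product $\circ$ and the Kronecker product $\otimes$ both preserve positive semidefiniteness. A symmetric matrix $Z$ is \emph{nonnegative on} a subspace $U$ if $u^TZu\ge0$ for all $u\in U$, and \emph{vanishes on} $U$ if $u^TZu=0$ for all $u\in U$. We use the following standard facts, in which $M,N\succeq0$ and $Z$ is symmetric.
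\begin{enumerate}[(F1)]
\item $\im(M+N)=\im M+\im N$, and $\im(M\circ ff^T)=f\circ\im M$ for every vector $f$.
\item If $\im Z\subseteq\im M$, then $M+\varepsilon Z\succeq0$ whenever $|\varepsilon|$ is small enough.
\item Let $Z$ be nonnegative on $U$. If $u\in U$ and $u^TZu=0$, then $v^TZu=0$ for all $v\in U$. If $\im M\subseteq U$, then $\tr(ZM)\ge0$, with equality if and only if $Z$ vanishes on $\im M$.
\end{enumerate}

We also need the spectral description of $\chis$, for which see~\cite{Lovasz} in setting (S), and~\cite{galtman} or~\cite[Lemma~2.8]{GRRSV} in setting (V):
\begin{equation}\label{eq:spectral}
\chis(G)=1+\max\lambda_{\max}(A).
\end{equation}
The maximum is over symmetric matrices $A$ such that $I+A\succeq0$ and $A_{ij}=0$ unless $i\sim j$. In setting (V), the entries of $A$ must also be nonnegative.

\section{Properties of Skeletons}\label{sec:skeletons}

\subsection{Loose edges}

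Let $U(G)\subseteq\R^{V(G)}$ be the sum of the spaces $\im M$ over all colorings $M$ of $G$. It is the zero space if $G$ is not colorable. Otherwise, by convexity and (F1), it is the image of any coloring of maximum rank. So $\dim U(G)=\rk(G)$ when $\chis(G)=t$, and we take this as the definition of $\rk(G)$ in setting (S). For a disjoint union of colorable graphs, block diagonal colorings show that $U$ is the direct sum of the spaces of the parts.

A coloring $\p$ \emph{splits} a set $S\subseteq V(G)$ if
\[\spn\{p_i:i\in S\}\cap\spn\{p_i:i\notin S\}=\{0\}.\]
By comparing dimensions, this is equivalent to $\one_S\circ\im M\subseteq\im M$, where $M$ is the Gram matrix of $\p$. If $\p$ splits $S$, then its restriction to a subgraph $X$ splits $S\cap V(X)$. In a colorable graph, the vertex set of each component is split by a block diagonal coloring.

\begin{definition}\label{def:skeleton}
Let $ij$ be an edge in a connected component $G_1$ of $G$. In setting (V), the edge is \emph{loose} if it is slack in some coloring of $G_1$. In setting (S), it is \emph{loose} if some coloring of $G_1$ splits a set containing exactly one of $i$ and $j$. The graph $G^{[t]}$ is obtained from $G$ by deleting all loose edges, and we denote it by $G^{\sk}$ when $t=\chis(G)$. A graph is \emph{skeletal} if it is nonempty, connected, colorable, and has no loose edge.
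\end{definition}

If $G$ is colorable, then $G_1$ can be replaced by $G$ in this definition. Note that in both settings all colorings of a skeletal graph are strict.

\begin{lemma}\label{lem:mult}
Suppose that all colorings of $G$ are strict. If $f\circ\im M\subseteq U(G)$ for some vector $f$ and some coloring $M$, then $f\circ U(G)\subseteq U(G)$.
\end{lemma}
\begin{proof}
Let $\hat M$ be a coloring of maximum rank. By (F1) and (F2), the matrix $\hat M-\varepsilon M\circ ff^T$ is positive semidefinite for small $\varepsilon>0$. As $M$ and $\hat M$ agree on the diagonal and on edges,
\[(\hat M-\varepsilon M\circ ff^T)+\varepsilon\hat M\circ ff^T\]
is a coloring. Its image contains $f\circ U(G)$ by (F1).
\end{proof}

\subsection{Skeletal graphs}

Part (ii) of the next lemma is the property of skeletal graphs that allows us to treat the two settings together.

\begin{lemma}\label{lem:skeletal}
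\leavevmode
\begin{enumerate}[(i)]
\item If $\chis(G)=t$, then $\one\notin U(G)$.
\item If $G$ is skeletal and $f\circ\im M\subseteq U(G)$ for some coloring $M$, then $f$ is constant. In particular, no coloring of $G$ splits a nonempty proper subset of $V(G)$.
\item If $G$ is skeletal, then $\chis(G)=t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat M$ be a coloring of maximum rank. If $\one\in U(G)$, then $(\hat M-\varepsilon J)/(1+\varepsilon)$ is positive semidefinite for small $\varepsilon>0$. It satisfies the edge constraints and has constant diagonal less than $t-1$, so $\chis(G)<t$. This proves (i).

For (ii), Lemma~\ref{lem:mult} gives $f\circ U(G)\subseteq U(G)$. The indicator of a level set $S$ of $f$ is a polynomial in $f$, so $\hat M$ splits $S$. If $f$ is not constant, then some edge has exactly one end in $S$. In setting (S) this edge is loose by definition. In setting (V), let $Z$ agree with $\hat M$ on the entries with exactly one index in $S$ and be zero elsewhere. Then $\im Z\subseteq\im\hat M$, so $\hat M+\varepsilon Z$ is a coloring for small $\varepsilon>0$, and the edge is slack in it. In both settings we have a contradiction.

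Finally, if $\chis(G)<t$, then adding a positive multiple of $I$ to an optimal Gram matrix shows that $U(G)=\R^{V(G)}$. For skeletal $G$ this contradicts (ii).
\end{proof}

In setting (V), the following is essentially~\cite[Lemma~3.11]{GRRSV}.

\begin{lemma}\label{lem:components}
If $G$ is colorable, then every nontrivial component of $G^{[t]}$ is skeletal, and $U(G)=U(G^{[t]})$. If $\chis(G)=t$, then $G^{[t]}$ is nonempty.
\end{lemma}
\begin{proof}
Clearly $U(G)\subseteq U(G^{[t]})$.

In setting (V), averaging gives a coloring $M$ of $G$ in which all loose edges are slack. For any coloring $N$ of $G^{[t]}$ and small $\varepsilon>0$, the matrix $(1-\varepsilon)M+\varepsilon N$ is a coloring of $G$. Hence $\im N\subseteq U(G)$, and every edge of $G^{[t]}$ is tight in $N$. The first two claims follow.

In setting (S), Lemma~\ref{lem:mult} shows that a set $S$ is split by some coloring if and only if $\one_S\circ U(G)\subseteq U(G)$. The family of these sets is closed under intersections and complements. Its minimal nonempty members $A$ therefore partition $V(G)$, and $G^{[t]}$ is the disjoint union of the graphs $G[A]$. Let $\hat M$ be a coloring of $G$ of maximum rank and let $N$ be a coloring of $G[A]$. By (F2), the matrix $\hat M-\varepsilon\hat M[A]$ is positive semidefinite for small $\varepsilon>0$, and adding $\varepsilon N$ to it gives a coloring of $G$. Thus $U(G[A])\subseteq U(G)$, and so $U(G)=U(G^{[t]})$. If a coloring of $G[A]$ splits $S\subseteq A$, then Lemma~\ref{lem:mult} gives
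\[\one_S\circ U(G)=\one_S\circ U(G[A])\subseteq U(G[A])\subseteq U(G),\]
so $S=\varnothing$ or $S=A$. Hence $G[A]$ is connected and has no loose edge.

If $G^{[t]}$ is empty, then $U(G)=\R^{V(G)}$. So the last claim follows from Lemma~\ref{lem:skeletal}(i).
\end{proof}

\section{Weightings and Layers}\label{sec:layers}

A \emph{weighting} of $G$ is a symmetric matrix $W$ with $W_{ij}=0$ unless $i\sim j$. In setting (V) we also require its entries to be nonnegative. Given a weighting, we put $d_i=\sum_jW_{ij}$, let $D$ be the diagonal matrix with entries $d_i$, and define
\[B=\tau D+W,\qquad L=D-W.\]
Thus $L\one=0$ and $f^TLf=\frac12\sum_{i,j}W_{ij}(f_i-f_j)^2$.

\subsection{Graphs that are not colorable}

The following lemma is a variant of~\cite[Lemma~2.11]{GRRSV} that also applies to signed weights.

\begin{lemma}\label{lem:uncolorable}
A connected graph $H$ with $\chis(H)>t$ has a weighting such that $B\succ0$, $L\succeq0$, and $\ker L=\spn(\one)$.
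\end{lemma}
\begin{proof}
Let $A$ attain the maximum in~\eqref{eq:spectral}, and let $u$ be an eigenvector for $\mu=\lambda_{\max}(A)>t-1$. In setting (V) we can take $u$ to be nonnegative. For $W=A\circ uu^T$ we have $d_i=\mu u_i^2$, and so
\[B=(\tau\mu I+A)\circ uu^T,\qquad L=(\mu I-A)\circ uu^T.\]
Let $S$ be the support of $u$. Then $W$ is zero outside $S\times S$, we have $L\succeq0$, and $B[S]\succ0$ because $\tau\mu>1$.

Suppose that $S\ne V(H)$. Choose an edge $ij$ with $i\in S$ and $j\notin S$, and give it weight $\varepsilon>0$. The matrix $L$ remains positive semidefinite. In the new matrix $B[S\cup\{j\}]$, the $jj$-entry is $\tau\varepsilon$, and its Schur complement is the old $B[S]$ plus $\varepsilon(\tau-1/\tau)e_ie_i^T$. So for small $\varepsilon$ the three properties above hold for $S\cup\{j\}$. Repeat this until $S=V(H)$, and then add a small positive constant to the weight of every edge. This preserves $B\succ0$ and $L\succeq0$. Since $H$ is connected, it also makes $\ker L=\spn(\one)$.
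\end{proof}

\subsection{Layers of skeletal graphs}

\begin{definition}\label{def:layer}
Let $G$ be skeletal, and let $G_0\ne G$ be a spanning subgraph whose nontrivial components are skeletal. Let $F$ be the set of isolated vertices of $G_0$, and let $K$ be the space of vectors that are constant on each component of $G_0$. For a weighting $W$ of $G$, the pair $(G_0,W)$ is a \emph{layer} of $G$ if
\begin{enumerate}[(L1)]
\item $B[F]\succeq0$;
\item $\sum_jB_{ij}p_j=0$ for every $i\in F$ and every coloring $\p$ of $G$;
\item $f^TLf>0$ for every nonconstant $f\in K$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:layer}
Every skeletal graph $G$ has a layer.
\end{lemma}

\begin{proof}[Proof in setting \textup{(V)}]
Choose $G_0$ maximal among the spanning subgraphs different from $G$ all of whose colorings are strict. The subgraph with no edges is one of these. The nontrivial components of $G_0$ are skeletal. Let $E_1=E(G)\setminus E(G_0)$.

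No coloring of $G_0$ has $M_{ij}<-1$ for all $ij\in E_1$, since it would be a coloring of $G$ with a slack edge. We can therefore separate the convex set of vectors $(M_{ij}+1)_{ij\in E_1}$ from the open negative orthant. This gives a nonzero weighting $W$, supported on $E_1$, such that
\[\Phi(\x):=\sum_{i,j}W_{ij}(x_i^Tx_j+1)\ge0\quad\text{for every coloring $\x$ of }G_0.\]
It follows that, after the support of $W$ is added to $G_0$, all colorings are still strict. By maximality, this support is all of $E_1$. Since $G$ is connected, (L3) holds.

Let $\p$ be a coloring of $G$. Then $\Phi(\p)=0$, so $\p$ minimizes $\Phi$ over the colorings of $G_0$. For $i\in F$, the only constraint on $x_i$ is its norm. Thus $p_i$ minimizes the linear function $x\mapsto x^T\sum_jW_{ij}p_j$ on a sphere, and so $\sum_jW_{ij}p_j=cp_i$ for some $c$. Taking the inner product with $p_i$ gives $c=-\tau d_i$, which is (L2).

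Finally, let $f$ be supported on $F$. For small $\varepsilon>0$, the vectors
\[x_i=\sqrt{1-\varepsilon\tau f_i^2}\;p_i\oplus\sqrt{\varepsilon}\,f_i\]
form a coloring of $G_0$. Since $p_i^Tp_j=-1$ on edges,
\[0\le\Phi(\x)=\varepsilon\sum_{i,j}W_{ij}\Bigl(\frac{\tau}{2}(f_i^2+f_j^2)+f_if_j\Bigr)+O(\varepsilon^2)=\varepsilon f^TBf+O(\varepsilon^2).\]
This proves (L1).
\end{proof}

\begin{proof}[Proof in setting \textup{(S)}]
Consider partitions of $V(G)$ into at least two parts, each of which is a single vertex or induces a skeletal graph. The partition into single vertices is one of these. Choose one with as few parts as possible, and let $G_0$ be the disjoint union of the subgraphs induced by its parts $A$. Put $U_0=U(G_0)=\bigoplus_AU(G[A])$. Then $U(G)\subseteq U_0$, and $f\circ U_0\subseteq U_0$ for all $f\in K$. Fix a coloring $M$ of $G$.

Call a symmetric matrix $Z$ a \emph{certificate} if it is zero on pairs of distinct nonadjacent vertices of $G$, it is nonnegative on $U_0$ but does not vanish on $U_0$, and $\tr(ZM)=0$. We first show that a certificate exists. Let $\mathcal A$ be the affine space of symmetric matrices that agree with $M$ on the diagonal and on the edges of $G$. Let $\mathcal C$ be the relatively open convex cone of positive semidefinite matrices with image exactly $U_0$. A matrix in both sets would be a coloring of $G$ that splits every part, so the sets are disjoint by Lemma~\ref{lem:skeletal}(ii). An affine space that misses a relatively open convex set lies in a hyperplane that misses it~\cite[Theorem~11.2]{rock}. Thus there are a symmetric $Z$ and a number $c$ with $\tr(ZN)=c$ for $N\in\mathcal A$ and $\tr(ZN)>c$ for $N\in\mathcal C$. The first condition forces the required zero entries. Since $M\in\mathcal A$, and both $0$ and $2M$ lie in the closure of $\mathcal C$, we have $c=0$. So $Z$ is a certificate.

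For a certificate $Z$, let $T$ be the union of the parts that contain the index of a nonzero row of $Z$. Choose $Z$ with $T$ minimal. We establish three claims.

\emph{Claim 1: If $A\subseteq T$ is a part, then $Z$ does not vanish on $U(G[A])$.} Otherwise, by (F3), replacing the rows and columns indexed by $A$ with zeros would not change the quadratic form of $Z$ on $U_0$. As $\im M\subseteq U_0$, this would give a certificate with smaller $T$.

For $f\in K$, put
\[\phi(f)=f^T(Z\circ M)f=\tr\bigl(Z(M\circ ff^T)\bigr).\]
By (F1) and (F3), the quadratic form $\phi$ is nonnegative on $K$. Also $\phi(\one)=0$, so (F3) gives
\begin{equation}\label{eq:radical}
f^T(Z\circ M)\one=0\quad\text{for all }f\in K.
\end{equation}

\emph{Claim 2: If $f\in K$ and $\phi(f)=0$, then $f$ is constant on $T$.} Suppose not. By~\eqref{eq:radical} we may subtract a constant from $f$, so we may assume that $f$ is zero on one part in $T$ and nonzero on another. The matrix $Z\circ ff^T$ is nonnegative on $U_0$, does not vanish on $U_0$ by Claim~1, and has trace inner product $\phi(f)=0$ with $M$. It is therefore a certificate with smaller $T$, a contradiction.

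\emph{Claim 3: $T=V(G)$, and $Z$ vanishes on $U(G)$.} Let $N$ be any coloring of $G[T]$. Then $\im N\subseteq U_0$ and $Z\circ N=Z\circ M$. Hence $\tr(ZN)=0$, and $Z$ vanishes on $\im N$. Taking $N$ of maximum rank shows that $Z$ vanishes on $U(G[T])$, so $T$ contains at least two parts by Claim~1. Suppose that a coloring $N$ of $G[T]$ splits $S\subseteq T$. Lemma~\ref{lem:skeletal}(ii), applied to each part with more than one vertex, shows that $\one_S\in K$. The image of $N\circ\one_S\one_S^T$ lies in $\im N$, and so $\phi(\one_S)=\tr(Z(N\circ\one_S\one_S^T))=0$. By Claim~2, either $S=\varnothing$ or $S=T$. Thus $G[T]$ is connected and has no loose edge, so it is skeletal. If $T\ne V(G)$, then merging the parts in $T$ would contradict the choice of the partition.

Now let $W$ be the off-diagonal part of $Z$. Then $Z\circ M=L+\Delta$, where $\Delta$ is diagonal with $\Delta_{ii}=(t-1)Z_{ii}-d_i$. By~\eqref{eq:radical}, we have $\sum_{i\in A}\Delta_{ii}=0$ for every part $A$. Hence $f^TLf=\phi(f)$ for $f\in K$, and (L3) follows from Claims~2 and~3. For $i\in F$ the set $\{i\}$ is a part, so $Z_{ii}=\tau d_i$. Thus $Z$ and $B$ agree in the rows indexed by $F$. Since $e_i\in U_0$ for every $i\in F$, we obtain (L1). Claim~3 and (F3) give $e_i^TZu=0$ for all $i\in F$ and $u\in U(G)$, which is (L2).
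\end{proof}

\section{Vector Colorings of the Categorical Product}\label{sec:products}

A coloring $\w$ of $G\times H$ is \emph{additive} if there are vectors $x_i$ and $y_\ell$ such that $w_{i\ell}=x_i+y_\ell$ for all $i$ and $\ell$. For $\alpha>0$, an \emph{$\alpha$-scaled coloring} is $\sqrt\alpha$ times a coloring. The only $0$-scaled coloring is the zero assignment, which we allow even for graphs that are not colorable. We begin by showing that additive colorings are convex combinations of induced ones. The second paragraph of the proof is a version of~\cite[Lemma~4.7]{GRRSV}.

\begin{lemma}\label{lem:additive}
Let $\chis(G)=t\le\chis(H)$, and let $\w$ be an additive coloring of $G\times H$. Then, for some $\alpha\in[0,1]$, there are an $\alpha$-scaled coloring $\x$ of $G$ and a $(1-\alpha)$-scaled coloring $\y$ of $H$ such that
\[w_{i\ell}=x_i+y_\ell\quad\text{and}\quad x_i^Ty_\ell=0\qquad\text{for all }i,\ell.\]
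The vectors $x_i$ and $y_\ell$ are uniquely determined by the vectors $w_{i\ell}$.
\end{lemma}
\begin{proof}
Write $w_{i\ell}=x'_i+y'_\ell$. The vectors $w_{i\ell},w_{ik},w_{j\ell},w_{jk}$ have equal norms, which gives $(x'_i-x'_j)^T(y'_\ell-y'_k)=0$. Let $\Pi$ be the orthogonal projection onto the span of all the differences $y'_\ell-y'_k$. Then $x_i=(I-\Pi)w_{i\ell}$ does not depend on $\ell$, the vector $y_\ell=\Pi w_{i\ell}$ does not depend on $i$, and $x_i^Ty_\ell=0$. Hence $\|x_i\|^2=\alpha(t-1)$ and $\|y_\ell\|^2=(1-\alpha)(t-1)$ for some $\alpha\in[0,1]$.

Let $a=-\max_{i\sim j}x_i^Tx_j$ and $b=-\max_{\ell\sim k}y_\ell^Ty_k$. The edge constraints of $\w$ give $a+b\ge1$. In setting (S) they also show that every edge attains the corresponding maximum. If $a>0$, then $\x/\sqrt a$ shows that $\chis(G)\le1+\alpha(t-1)/a$. So $a\le\alpha$ in all cases, and likewise $b\le1-\alpha$. Therefore $a=\alpha$ and $b=1-\alpha$, and $\x$ and $\y$ are scaled colorings as required.

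By Lemma~\ref{lem:skeletal}(i), there is a vector $c$ orthogonal to $U(G)$ with $\sum_ic_i=1$. Every scaled coloring $\x$ of $G$ satisfies $\sum_ic_ix_i=0$. Thus $y_\ell=\sum_ic_iw_{i\ell}$, which proves uniqueness.
\end{proof}

We call $\x$ and $\y$ the \emph{$G$-part} and the \emph{$H$-part} of $\w$. Below, a prime on $W$, $d$, $D$, $B$, $L$, $F$, or $K$ indicates that the object belongs to $H$.

\subsection{Factors with different vector chromatic numbers}

The next lemma turns a coloring of $G\times H$ and a weighting of $H$ into a coloring of $G$. It uses no dual information about $G$.

\begin{lemma}\label{lem:base}
Let $G$ be skeletal. Let $H$ be a nonempty graph with a weighting such that $B'\succeq0$, $L'\succeq0$, and $\ker L'=\spn(\one)$. Then every coloring $\w$ of $G\times H$ is additive.
\end{lemma}
\begin{proof}
We have
\[B'+L'=(1+\tau)D',\qquad B'-\tau L'=(1+\tau)W'.\]
Since $L'\ne0$, the first identity gives $\sum_\ell d'_\ell>0$. Rescale $W'$ so that $(1+\tau)\sum_\ell d'_\ell=1$. Define positive semidefinite matrices $P$ and $Q$, indexed by $V(G)$, by
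\[P_{ij}=\sum_{\ell,k}B'_{\ell k}\,w_{i\ell}^Tw_{jk},\qquad Q_{ij}=\sum_{\ell,k}L'_{\ell k}\,w_{i\ell}^Tw_{jk}.\]
Let $M$ be a coloring of $G$, which is necessarily strict, and put $N=P+\tau M\circ Q\succeq0$. Then $N_{ii}=P_{ii}+Q_{ii}=t-1$. For $i\sim j$ we have
\[N_{ij}=P_{ij}-\tau Q_{ij}=(1+\tau)\sum_{\ell,k}W'_{\ell k}\,w_{i\ell}^Tw_{jk}.\]
This is at most $-1$ in setting (V) and equal to $-1$ in setting (S). So $N$ is a coloring of $G$.

Let $f\in\im Q$. By (F2) we have $Q\succeq\varepsilon ff^T$ for some $\varepsilon>0$, and hence $N\succeq\tau\varepsilon M\circ ff^T$. By (F1), it follows that $f\circ\im M\subseteq\im N\subseteq U(G)$. Lemma~\ref{lem:skeletal}(ii) now shows that $f$ is constant. Thus $Q$ is a multiple of $J$, and for all $i,j$,
\[0=Q_{ii}-2Q_{ij}+Q_{jj}=\sum_{\ell,k}L'_{\ell k}\,(w_{i\ell}-w_{j\ell})^T(w_{ik}-w_{jk}).\]
Since $L'\succeq0$ and $\ker L'=\spn(\one)$, the difference $w_{i\ell}-w_{j\ell}$ does not depend on $\ell$. So $\w$ is additive.
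\end{proof}

\begin{theorem}\label{thm:unequal}
If $G$ is skeletal and $H$ is connected with $\chis(H)>t$, then every coloring of $G\times H$ is induced by $G$.
\end{theorem}
\begin{proof}
Every coloring is additive by Lemmas~\ref{lem:uncolorable} and~\ref{lem:base}. Since $H$ is not colorable, we must have $\alpha=1$ in Lemma~\ref{lem:additive}.
\end{proof}

\subsection{Factors with the same vector chromatic number}

For weightings of $G$ and $H$, direct expansion gives
\begin{equation}\label{eq:kron}
B\otimes B'+\tau\,L\otimes L'=(1+\tau)\bigl(\tau D\otimes D'+W\otimes W'\bigr).
\end{equation}
The weighting $W\otimes W'$ corresponds to the Kronecker product used in~\cite{GRRSV} to prove~\eqref{eq:hed}. For layers, $B\otimes B'$ need not be positive semidefinite. We compensate for this with the information supplied by induction.

\begin{theorem}\label{thm:equal}
If $G$ and $H$ are skeletal, then every coloring $\w$ of $G\times H$ is additive.
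\end{theorem}
\begin{proof}
We use induction on $|E(G)|+|E(H)|$. By Lemma~\ref{lem:layer}, there are layers $(G_0,W)$ of $G$ and $(H_0,W')$ of $H$. If $H_0$ has no edges, then (L1) and (L3) are the hypotheses of Lemma~\ref{lem:base}, and we are done. The same holds, by symmetry, if $G_0$ has no edges. So we may assume that the sets $C=V(G)\setminus F$ and $C'=V(H)\setminus F'$ are both nonempty. In this proof, $X$ and $Y$ range over the nontrivial components of $G_0$ and $H_0$.

\medskip
\emph{Step 1: Applying the induction hypothesis.} The restrictions of $\w$ to $G\times Y$ and to $X\times H$ are additive by induction. Let $\x^Y$ be the $G$-part of the former and $\y^X$ the $H$-part of the latter. The two decompositions restrict to decompositions on $X\times Y$, and these coincide by the uniqueness in Lemma~\ref{lem:additive}. So the $X$-part on $X\times H$ is the restriction of $\x^Y$ to $X$, for every $Y$. Likewise, the $Y$-part on $G\times Y$ is the restriction of $\y^X$ to $Y$, for every $X$. In particular, all the $\x^Y$ agree on $C$ and all the $\y^X$ agree on $C'$. Moreover, there is a single $\alpha$ such that every $\x^Y$ is $\alpha$-scaled and every $\y^X$ is $(1-\alpha)$-scaled.

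Fix two such components $X_0$ and $Y_0$, and put $\x=\x^{Y_0}$ and $\y=\y^{X_0}$. Define families of vectors $\p,\q,\z$ on $V(G\times H)$ by
\[p_{i\ell}=\begin{cases}x^Y_i&\text{if }\ell\in V(Y),\\x_i&\text{if }\ell\in F',\end{cases}\qquad
q_{i\ell}=\begin{cases}y^X_\ell&\text{if }i\in V(X),\\y_\ell&\text{if }i\in F,\end{cases}\qquad \z=\w-\p-\q.\]
The previous paragraph gives the following.
\begin{enumerate}[(a)]
\item For each $\ell$, the map $i\mapsto p_{i\ell}$ is an $\alpha$-scaled coloring of $G$, and $p_{i\ell}=x_i$ for $i\in C$. For each $i$, the map $\ell\mapsto q_{i\ell}$ is a $(1-\alpha)$-scaled coloring of $H$, and $q_{i\ell}=y_\ell$ for $\ell\in C'$.
\item $z_{i\ell}=0$ whenever $i\in C$ or $\ell\in C'$.
\item $x_i^Tq_{ik}=0$ for $i\in C$ and all $k$, and $p_{j\ell}^Ty_\ell=0$ for $\ell\in C'$ and all $j$. In particular, $x_i^Ty_\ell=0$ for $i\in C$ and $\ell\in C'$.
\end{enumerate}

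\emph{Step 2: Summing the edge constraints.} For families $\bu,\bv$ of vectors on $V(G\times H)$, define symmetric bilinear forms
\[\cB(\bu,\bv)=\sum_{i,j,\ell,k}B_{ij}B'_{\ell k}\,u_{i\ell}^Tv_{jk},\qquad
\cL(\bu,\bv)=\sum_{i,j,\ell,k}L_{ij}L'_{\ell k}\,u_{i\ell}^Tv_{jk}.\]
Put
\[s_{ij\ell k}=-W_{ij}W'_{\ell k}\bigl(1+w_{j\ell}^Tw_{ik}\bigr).\]
These numbers are nonnegative in setting (V) and zero in setting (S). Let $\sigma$ be their sum over all ordered quadruples, and let $\sigma_0$ be their sum over the quadruples with $i\in C$ and $\ell\in C'$. Since $\tau\|w_{i\ell}\|^2=1$, identity~\eqref{eq:kron} gives
\begin{equation}\label{eq:total}
\cB(\w,\w)+\tau\cL(\w,\w)=(1+\tau)\sum_{i,j,\ell,k}W_{ij}W'_{\ell k}\bigl(1+w_{i\ell}^Tw_{jk}\bigr)=-(1+\tau)\sigma.
\end{equation}

\emph{Step 3: Computing $\cB(\w,\w)$.} Let $\hat p_{i\ell}=\sum_jB_{ij}p_{j\ell}$ and $\hat q_{i\ell}=\sum_kB'_{\ell k}q_{ik}$. By (a) and (L2), we have $\hat p_{i\ell}=0$ for $i\in F$ and $\hat q_{i\ell}=0$ for $\ell\in F'$. Thus, for every $\bu$,
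\[\cB(\bu,\p)=\sum_{\ell,k}B'_{\ell k}\sum_{i\in C}u_{i\ell}^T\hat p_{ik}.\]
For $\bu=\z$ this is zero by (b). It is also zero for $\bu=\p$. Indeed, all colorings of $G$ are strict, so for $i\in C$ property (a) gives
\[p_{i\ell}^T\hat p_{ik}=p_{ik}^T\hat p_{ik}=\tau d_i\,\alpha(t-1)-\alpha d_i=0.\]
Symmetrically, $\cB(\z,\q)=\cB(\q,\q)=0$.

It remains to compute $\cB(\p,\q)$. For $i\in C$ and $\ell\in C'$ we have
\[\hat p_{i\ell}=\tau d_ix_i+\sum_jW_{ij}p_{j\ell},\qquad\hat q_{i\ell}=\tau d'_\ell y_\ell+\sum_kW'_{\ell k}q_{ik}.\]
So, by (c),
\[\cB(\p,\q)=\sum_{i\in C,\ \ell\in C'}\hat p_{i\ell}^T\hat q_{i\ell}=\sum_{i\in C,\ \ell\in C'}\ \sum_{j,k}W_{ij}W'_{\ell k}\,p_{j\ell}^Tq_{ik}.\]
Let $i\in C$, $\ell\in C'$, $j\sim i$, and $k\sim\ell$. By (a) and (b), we have $w_{j\ell}=p_{j\ell}+y_\ell$ and $w_{ik}=x_i+q_{ik}$. Furthermore, $p_{j\ell}^Tx_i=p_{j\ell}^Tp_{i\ell}=-\alpha$ and $y_\ell^Tq_{ik}=q_{i\ell}^Tq_{ik}=\alpha-1$, while $y_\ell^Tx_i=0$. Therefore
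\begin{equation}\label{eq:corner}
1+w_{j\ell}^Tw_{ik}=p_{j\ell}^Tq_{ik}.
\end{equation}
This shows that $\cB(\p,\q)=-\sigma_0$, and hence
\begin{equation}\label{eq:Bww}
\cB(\w,\w)=\cB(\z,\z)-2\sigma_0.
\end{equation}

\emph{Step 4: The inequality $2\sigma_0\le\sigma$.} Since $s_{ij\ell k}=s_{jik\ell}$, the sum of $s_{ij\ell k}$ over the quadruples with $j\in C$ and $k\in C'$ is also $\sigma_0$. A quadruple occurs in both this sum and the sum defining $\sigma_0$ only if $i,j\in C$ and $\ell,k\in C'$. In that case $p_{j\ell}^Tq_{ik}=x_j^Ty_k=0$ by (a) and (c), so $s_{ij\ell k}=0$ by~\eqref{eq:corner}. As all terms are nonnegative, $2\sigma_0\le\sigma$.

\medskip
\emph{Step 5: Conclusion.} Substituting~\eqref{eq:Bww} into~\eqref{eq:total} gives
\[\tau\cL(\w,\w)+\cB(\z,\z)+\tau\sigma+(\sigma-2\sigma_0)=0.\]
The family $\z$ is supported on $F\times F'$, and $B[F]\otimes B'[F']\succeq0$ by (L1). So $\cB(\z,\z)\ge0$, and therefore $\cL(\w,\w)\le0$.

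Put $u_{i\ell}=w_{i\ell}-x_i-y_\ell$. Since $L\one=0$ and $L'\one=0$, we have $\cL(\bu,\bu)=\cL(\w,\w)\le0$. Let $K_0$ consist of the vectors in $K$ that are zero on $X_0$, and let $K_0'$ consist of the vectors in $K'$ that are zero on $Y_0$. By (a) and (b),
\[u_{i\ell}=y^X_\ell-y_\ell\ \text{ for }i\in V(X),\qquad u_{i\ell}=x^Y_i-x_i\ \text{ for }\ell\in V(Y).\]
So each coordinate of $\bu$, viewed as a $V(G)\times V(H)$ matrix, has its columns in $K_0$ and its rows in $K_0'$. That is, it lies in $K_0\otimes K_0'$. By (L3), the matrices $L$ and $L'$ define positive definite forms on $K_0$ and $K_0'$. Hence $L\otimes L'$ defines a positive definite form on $K_0\otimes K_0'$. We conclude that $\bu=0$, so $\w$ is additive.
\end{proof}

\subsection{Arbitrary factors}

We can now prove Result~\ref{res:general} in both settings. Recall that by~\eqref{eq:hed} and its strict analog, the colorings of $G\times H$ are its optimal ones when $t=\min\{\chis(G),\chis(H)\}$.

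\begin{theorem}\label{thm:general}
Suppose that $\chis(G)=t\le\chis(H)$.
\begin{enumerate}[(i)]
\item Let $X$ and $Y$ be nontrivial components of $G^{[t]}$ and $H^{[t]}$. If $\chis(Y)>t$, then every coloring of $X\times Y$ is induced by $X$. Otherwise, every coloring of $X\times Y$ is a convex combination of colorings induced by $X$ and $Y$.
\item $(G\times H)^{\sk}=G^{[t]}\times H^{[t]}$.
\item Let $G^{[t]}$ have $a$ isolated vertices and $r$ nontrivial components, and let $H^{[t]}$ have $b$ isolated vertices and $s$ nontrivial components. Let $\rho$ be the sum of $\rk(Y)$ over the components $Y$ of $H^{[t]}$ with $\chis(Y)=t$. Then
\[\rk(G\times H)=s\bigl(\rk(G)-a\bigr)+r\rho+a|V(H)|+b|V(G)|-ab.\]
If $\chis(H)=t$, then $\rho=\rk(H)-b$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:components} to $G$ and to each colorable component of $H$. It shows that $X$ is skeletal, and that $Y$ is either skeletal or not colorable. So (i) follows from Theorems~\ref{thm:unequal} and~\ref{thm:equal} and Lemma~\ref{lem:additive}. In particular,
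\begin{equation}\label{eq:UXY}
U(X\times Y)=\bigl(U(X)\otimes\one\bigr)\oplus\bigl(\one\otimes U(Y)\bigr),
\end{equation}
where the sum is direct because $\one\notin U(X)$.

For (ii), suppose that a coloring of a component $G_1$ of $G$ shows that $ij$ is loose. Then the induced coloring of $G_1\times H$ shows that every edge projecting to $ij$ is loose. The same holds for loose edges of $H$. It remains to prove that no edge of a subgraph $X\times Y$ as in (i) is loose in $G\times H$.

In setting (V), this holds because all colorings of $X\times Y$ are strict by (i). Consider setting (S). If $t=2$, then adjacent vertices receive opposite unit vectors, so no edge is ever loose. Let $t>2$, suppose that a coloring of $G\times H$ splits $S$, and let $f$ be the restriction of $\one_S$ to $X\times Y$. We must show that $f$ is constant. By Lemma~\ref{lem:mult}, we have $f\circ U(X\times Y)\subseteq U(X\times Y)$. If $\p$ is a coloring of $X$, then each coordinate of $(i,\ell)\mapsto f_{i\ell}p_i$ therefore lies in the space~\eqref{eq:UXY}. Hence
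\[(f_{i\ell}-f_{ik})p_i=(f_{j\ell}-f_{jk})p_j\quad\text{for all }i,j\in V(X)\text{ and }\ell,k\in V(Y).\]
For $i\sim j$, the vectors $p_i$ and $p_j$ are linearly independent because $t>2$. So $f_{i\ell}$ does not depend on $\ell$. If $Y$ is skeletal, then by symmetry it does not depend on $i$ either. Otherwise $U(Y)=\{0\}$, and $f=g\otimes\one$ with $g\circ U(X)\subseteq U(X)$. Then $g$ is constant by Lemma~\ref{lem:skeletal}(ii).

For (iii), Lemma~\ref{lem:components} and (ii) give $\rk(G\times H)=\dim U(G^{[t]}\times H^{[t]})$. The graph $G^{[t]}\times H^{[t]}$ is the disjoint union of the $rs$ graphs $X\times Y$ and of $a|V(H)|+b|V(G)|-ab$ isolated vertices. Each isolated vertex contributes $1$ to the dimension, and $X\times Y$ contributes $\dim U(X)+\dim U(Y)$ by~\eqref{eq:UXY}. Finally, $\sum_Y\dim U(Y)=\rho$, and Lemma~\ref{lem:components} gives $\sum_X\dim U(X)=\rk(G)-a$. If $\chis(H)=t$, then it also gives $\rho=\rk(H)-b$.
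\end{proof}

The next corollary contains Results~\ref{res:B} and~\ref{res:A}, and completes the proof of Result~\ref{res:strict}.

\begin{corollary}\label{cor:criteria}
Suppose that $\chis(G)=t$.
\begin{enumerate}[(i)]
\item If $\chis(H)>t$, then all colorings of $G\times H$ are induced by $G$ if and only if $H$ is connected and $G^{\sk}$ has no isolated vertex.
\item If $\chis(H)=t$, then all colorings of $G\times H$ are convex combinations of colorings induced by $G$ and $H$ if and only if $G^{\sk}$ and $H^{\sk}$ are connected.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\w$ be a coloring of $G\times H$. Under the conditions in (i), we have $H^{[t]}=H$, and every vertex of $G$ lies in a nontrivial component of $G^{\sk}$. So $w_{i\ell}$ does not depend on $\ell$, by Theorem~\ref{thm:general}(i). Under the conditions in (ii), the same theorem shows that $\w$ is additive. In both cases, sufficiency follows by applying Lemma~\ref{lem:additive} to $G\times H$.

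For necessity we use Theorem~\ref{thm:general}(iii). Note that $r,s\ge1$, $\rk(G)>a$, $|V(G)|\ge a+2$, and $|V(H)|\ge2$. If all colorings are induced by $G$, then $\rk(G\times H)\le\rk(G)$, which reads
\[(s-1)(\rk(G)-a)+r\rho+a(|V(H)|-1)+b(|V(G)|-a)\le0.\]
Thus $s=1$ and $a=b=0$. So $G^{\sk}$ has no isolated vertex, and $H^{[t]}$, and hence $H$, is connected. If $\chis(H)=t$ and all colorings are convex combinations of induced ones, then $\rk(G\times H)\le\rk(G)+\rk(H)$, which reads
\[(s-1)(\rk(G)-a)+(r-1)(\rk(H)-b)+a(|V(H)|-1)+b(|V(G)|-a-1)\le0.\]
Here $\rk(H)>b$, so $r=s=1$ and $a=b=0$.
\end{proof}

\begin{corollary}\label{cor:many}
Let $t>2$ and $n\ge m\ge2$. Suppose that $\chis(G_k)=t$ for $1\le k\le m$ and $\chis(G_k)>t$ for $m<k\le n$. All colorings of $G_1\times\dots\times G_n$ are convex combinations of colorings induced by $G_1,\dots,G_m$ if and only if the graphs $G_1^{\sk},\dots,G_m^{\sk},G_{m+1},\dots,G_n$ are connected.
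\end{corollary}
\begin{proof}
Suppose that these graphs are connected. None is bipartite, since each has $\chis\ge t>2$. A product of two nonempty connected graphs is connected when one of them is not bipartite~\cite{weichsel}. So, by Theorem~\ref{thm:general}(ii), each partial product $G_1\times\dots\times G_k$ has a connected skeleton. Now apply Corollary~\ref{cor:criteria} one factor at a time.

Conversely, let $k\le m$, and let $H$ be the product of the factors other than $G_k$. Then $\chis(H)=t$, and all colorings of $G_k\times H$ are convex combinations of colorings induced by $G_k$ and $H$. By Corollary~\ref{cor:criteria}(ii), both $G_k^{\sk}$ and $H$ are connected. In particular, every factor of $H$ is connected.
\end{proof}

The assumption $t>2$ is needed. The graph $K_2\times K_2\times K_2$ consists of four disjoint edges and has rank four, whereas convex combinations of induced colorings have rank at most three.

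\subsection{Uniquely vector colorable graphs}

Result~\ref{res:unique} is trivial when $G$ is empty, since the product is then empty. For nonempty graphs we prove it together with a converse to $(B')$. The first step of the proof was observed in~\cite[Section~5]{GRRSV}.

\begin{corollary}\label{cor:unique}
Let $G$ and $H$ be nonempty graphs with $\chiv(G)\le\chiv(H)$.
\begin{enumerate}[(i)]
\item If both are uniquely vector colorable and $\chiv(G)=\chiv(H)$, then the optimal vector colorings of $G\times H$ are the convex combinations of the two induced ones.
\item The product $G\times H$ is uniquely vector colorable if and only if $G$ is uniquely vector colorable, $H$ is connected, and $\chiv(G)<\chiv(H)$.
\end{enumerate}
\end{corollary}
\begin{proof}
We work in setting (V) with $t=\chiv(G)$. Suppose that $M$ is the only coloring of $G$, so that every loose edge is slack in $M$. For any coloring $N$ of $G^{\sk}$ and small $\varepsilon>0$, the matrix $(1-\varepsilon)M+\varepsilon N$ is a coloring of $G$, and so $N=M$. Thus $G^{\sk}$ has only one coloring. It is therefore connected, since the vectors of different components could be rotated independently. Part (i) and the sufficiency in (ii) now follow from Corollary~\ref{cor:criteria}.

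If $G\times H$ has only one coloring, then so does $G$, and that coloring is induced by $G$. If $H$ had a coloring $N$, we would have $M\otimes J=J\otimes N$. This is impossible because $M$ has both positive and negative entries. So $\chiv(H)>t$, and $H$ is connected by Corollary~\ref{cor:criteria}(i).
\end{proof}

We end with two examples. The Kneser graph $K_{n:2}$ has the $2$-subsets $ab$ of $\{1,\dots,n\}$ as vertices, with disjoint subsets adjacent. For $n\ge5$ it is uniquely vector colorable, with $\chiv(K_{n:2})=n/2$~\cite{UVC1}. Its optimal vector coloring is strict, and is given by $p_{ab}=c_n(e_a+e_b-\frac2n\one)$ for a suitable $c_n>0$. The first example proves Result~\ref{res:example}.

\begin{example}\label{ex:petersen}
Let $G$ be the Petersen graph $K_{5:2}$ together with a new vertex $v$ adjacent to $12$, $13$, and $14$. Take $t=5/2$. The inner products of the vectors $p_{ab}$ are $3/2$, $1/4$, and $-1$ for subsets sharing two, one, and no elements. The vector $h=p_{12}+p_{13}+p_{14}$ thus has $\|h\|^2=6$. In a vector $t$-coloring of $G$ we need $p_v^Th\le-3$, while $\|p_v\|\,\|h\|=3$. This forces $p_v=-h/2$, and with this choice all three new edges are tight. Hence $G$ is uniquely vector colorable and $G^{\sk}=G$.

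Let $M$ be its optimal Gram matrix and let $Z$ be any optimal dual solution. From $MZ=0$ we get $\sum_jZ_{ij}p_j=0$ for every vertex $i$. For $b\in\{2,3,4\}$, consider this equation at the vertex $i=\{1,b\}$. The vector $e_1-e_b$ is orthogonal to $p_i$ and to the vectors of the three neighbors of $i$ in the Petersen graph, but not to $p_v$. So $Z_{iv}=0$. The equation at $v$ then gives $Z_{vv}=0$, and thus $e_v\in\ker Z$. On the other hand, $e_v\notin\im M$, because $p_v$ lies in the span of the other vectors. Therefore $\ker Z$ properly contains $\im M$, and $Z$ is not strictly complementary.
\end{example}

\begin{example}\label{ex:strict}
Let $G$ be $K_{6:2}$ together with a new vertex $v$ adjacent to $12,13,14,15,16$. We work in setting (S) with $t=3$. The inner products of the vectors $p_{ab}$ are now $2$, $1/2$, and $-1$. The five vectors $p_{1b}$ have Gram matrix $\frac32I+\frac12J$, so they form a basis for the span of all the $p_{ab}$. Their sum $h$ satisfies $h^Tp_{1b}=4$ and $\|h\|^2=20$. The constraints at $v$ therefore say precisely that $p_v=-h/4+u$, where $u$ is orthogonal to every $p_{ab}$ and $\|u\|^2=3/4$.

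So $\chisv(G)=3$, and $G$ has a unique optimal strict vector coloring. This coloring splits $\{v\}$, so $v$ is isolated in $G^{\sk}$. By Corollary~\ref{cor:criteria}, the strict analog of $(A')$ fails for $G\times G$, and that of $(B')$ fails for $G\times K_4$.
\end{example}

\section{Discussion}\label{sec:discuss}

Theorem~\ref{thm:general} describes the optimal vector colorings of any product of two nonempty graphs. On each piece $X\times Y$ one takes a convex combination of induced colorings, and the remaining vertices receive vectors of the correct norm. The only further constraints are those of the edges outside $G^{[t]}\times H^{[t]}$, and in setting (V) these edges can all be slack simultaneously.

Some other questions from~\cite{GRRSV} are also settled. That paper asks whether the identity $(G\times H)^{\sk}=G^{\sk}\times H^{\sk}$ characterizes the products whose optimal vector colorings are all convex combinations of induced ones. It does not, since the identity holds whenever $\chiv(G)=\chiv(H)$, including when a skeleton is disconnected. It also asks whether the skeleton is always the support of an optimal dual solution, and Example~\ref{ex:petersen} shows that it is not. Finally, consider the chains of implications in Theorems~4.6 and~4.15 of~\cite{GRRSV}. By Corollary~\ref{cor:criteria}, every implication after the first in each chain is an equivalence. By Example~\ref{ex:petersen}, the first is not.

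Our proofs do not depend on how many steps of facial reduction a graph requires. Example~\ref{ex:petersen} requires more than one, and it would be interesting to know how this number can grow with the order of the graph. A related problem is to find a quantitative form of Theorem~\ref{thm:equal}, bounding the distance from a nearly optimal vector coloring of $G\times H$ to a convex combination of induced ones in terms of the factors.

\end{document}
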